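# An elementary counterexample to Morel's criterion for 𝔸¹-coverings, with short proofs of the comparison and classification theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giustetto and Wittich showed that unique lifting against zero sections does not characterize 𝔸¹-coverings of smooth complex schemes, answering a question of Morel. We give a one-page proof that works over every field. The example is a point of 𝔸³ with a quadric and two lines removed. We also give short proofs, in full generality, of their other two main results: the comparison with Morel's 𝔸¹-coverings and the Galois classification of higher 𝔸¹-coverings.

## 1. Introduction

### Definitions

Fix a base scheme $S$. Let $\mathcal C$ be the category of simplicial Nisnevich sheaves on $\mathrm{Sm}_S$. It carries the local model structure and the $\mathbb A^1$-model structure [MV]. In both, the cofibrations are the monomorphisms.

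An **$\mathbb A^1$-covering** is a map in $\mathcal C$ with the unique right lifting property against $\mathbb A^1$-trivial cofibrations or, equivalently, against all $\mathbb A^1$-weak equivalences [Mo, Lemma 7.2]. The $\mathbb A^1$-coverings of $B$ form a category $\mathrm{Cov}_{\mathbb A^1}(B)$.

Let $\mathcal X$ be the ∞-topos of Nisnevich sheaves of spaces on $\mathrm{Sm}_S$. We call its $\mathbb A^1$-invariant objects **local**, and write $L$ for the localization onto them. An **$\mathbb A^1$-equivalence** is a map inverted by $L$. An **$\mathbb A^1$-fibration** is a map right orthogonal to all $\mathbb A^1$-equivalences.

For $0\le n\le\infty$, an **$\mathbb A^1$-$n$-covering** is an $n$-truncated $\mathbb A^1$-fibration $p$. By Lemma 5 below, it is equivalent to require that $Lp$ be $n$-truncated, as in [GW, Definition 3.1]. These coverings form a full subcategory $n\text{-}\mathrm{Cov}_{\mathbb A^1}(B)\subset\mathcal X_{/B}$.

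### The theorems

Morel asked whether a morphism of smooth schemes is an $\mathbb A^1$-covering as soon as it has unique lifting against the zero sections $U\to\mathbb A^1\times U$ [Mo, Remark 7.3]. Giustetto and Wittich found a rational point of a smooth separated complex scheme for which this fails [GW, Theorem 3.24]. Our main result is a stronger, explicit form of their theorem.

**Theorem 1.** *Let $k$ be any field, and put*
$$T=\mathbb A^3_k\setminus\bigl(\{yz=1\}\cup\{x=0,\ y=0\}\cup\{x=1,\ z=0\}\bigr),\qquad p=(0,1,0)\in T(k).$$

*(i) The map $p\colon\operatorname{Spec}k\to T$ has the unique right lifting property against the zero section $U\to\mathbb A^1\times U$ for every smooth $k$-scheme $U$.*

*(ii) It is not an $\mathbb A^1$-covering, nor an $\mathbb A^1$-$n$-covering for any $n$.*

Since $T$ is open in $\mathbb A^3$, it is smooth and separated.

The other two main results of [GW] are its Theorems 2.15 and 3.10. Let $\gamma$ be the ∞-categorical localization of $\mathcal C$ at the local weak equivalences. Its target is the hypercompletion of $\mathcal X$. This is $\mathcal X$ itself when $S$ is qcqs of finite dimension [BH, Proposition A.3].

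**Theorem 2.** *Let $S$ be qcqs of finite dimension and let $B\in\mathcal C$. Then $\gamma$ induces an equivalence*
$$\mathrm{Cov}_{\mathbb A^1}(B)\xrightarrow{\ \sim\ }0\text{-}\mathrm{Cov}_{\mathbb A^1}(\gamma B).$$
*For arbitrary $S$, the same holds with $\mathcal X$ replaced by its hypercompletion.*

**Theorem 3.** *Let $S$ be arbitrary, $B\in\mathcal X$ and $0\le n\le\infty$. Suppose that $P=\pi_0^{\mathbb A^1}(B)=\tau_{\le0}LB$ is local and that $LB\to P$ has a section $s$. Let $G=\Omega_sLB=P\times_{LB}P$, a group in $\mathcal X_{/P}$. Then $E\mapsto s^*LE$ is an equivalence from $n\text{-}\mathrm{Cov}_{\mathbb A^1}(B)$ to the category of $\tau_{\le n}G$-modules in $\mathcal X_{/P}$ whose underlying sheaf is $n$-truncated and local.*

### Previous proofs and what is new

The only earlier proofs I know of the counterexample, and of Theorems 2 and 3 in this generality, are those of [GW].

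**The counterexample.** The proof in [GW] starts from a singular surface that Balwe, Hogadi and Sawant built from an elliptic curve [BHS, Construction 4.3]. It uses their lemma embedding this surface in a smooth scheme with controlled rational curves [BHS, Lemma 4.4], the constancy of maps from $\mathbb P^1$ to an elliptic curve, and a "ghost homotopy" on a Nisnevich cover coming from that curve.

Our example is new and needs none of these inputs. Part (i) uses only that a polynomial without roots is constant. Part (ii) is one pushout along a Zariski cover.

Two underlying ideas come from [BHS]: gluing local sections by homotopies, and trapping curves in a singular subvariety of a smooth one. Testing against an explicit contractible sheaf appears in [GW, Remark 3.23], where it is credited to a suggestion of N. Gupta.

**The comparison.** The proof in [GW] passes through topological covering theory, Constantin's classification [Co], the Gabriel–Zisman theorem, the small object argument and an analysis of a saturated class. We replace this chain by one observation: a $0$-truncated object defines a sheaf on the ordinary topos $\mathcal C_{/B}$, and every such sheaf is representable.

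**The classification.** For pointed $\mathbb A^1$-connected $B$ over a field, the case $n=0$ is due to Morel [Mo, Remark 7.10] and Asok–Doran [AD, Theorem 3.16]. The case $n=\infty$ is due to Macpherson [Mac]. See also Maity [Mai].

We keep the outline of [Mac] and [GW]: pass to a local base, then descend. Here the gain is in the individual steps. A short adjunction argument replaces the modalities and strongly saturated classes of [GW], and we prove directly what [GW] imports from [Co].

No result of [GW], [BHS], [Co] or [Mac] is used below.

## 2. Proof of Theorem 1

### Part (i)

Let $K\supset k$ be a field. Let $x,y,z\in K[t]$ define a morphism $\mathbb A^1_K\to T$ with value $(0,1,0)$ at $t=0$. A polynomial with no root in $\overline K$ is constant. We apply this three times.

1. The curve avoids $\{yz=1\}$, so $1-yz$ is constant. Hence $yz=0$. Since $y(0)=1$, we get $z=0$.
2. The curve avoids $\{x=1,\ z=0\}$, so $1-x$ is constant. Hence $x=0$.
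3. The curve avoids $\{x=0,\ y=0\}$, so $y$ is constant. Hence $y=1$.

Now let $U$ be smooth, and let $H\colon\mathbb A^1\times U\to T$ equal $p$ on the zero section. Over an affine open $\operatorname{Spec}R\subset U$, the coordinates of $H$ lie in $R[t]$. By the above, their coefficients of positive degree vanish in every residue field of $R$. As $R$ is reduced, these coefficients are zero.

Thus $H$ is constant with value $p$. The unique map $\mathbb A^1\times U\to\operatorname{Spec}k$ is therefore the required lift.

### Part (ii)

We exhibit an $\mathbb A^1$-contractible subsheaf of $T$ containing $p$ and another point. Put
$$U_0=\mathbb A^1\setminus\{1\},\qquad U_1=\mathbb A^1\setminus\{0\},\qquad W=U_0\cap U_1.$$
All unions below are unions of subsheaves. Let $\Lambda\subset\mathbb A^2_{y,z}$ be the union of the two coordinate axes, and define
$$C=\bigl(U_0\times\{(1,0)\}\bigr)\ \cup\ \bigl(W\times\Lambda\bigr)\ \cup\ \bigl(U_1\times\{(0,1)\}\bigr)\ \subset\ \mathbb A^3.$$
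Each piece lies in $\{yz=0\}$ and misses the two deleted lines, so $C\subset T$. The first piece contains $p$, and the last contains $q=(1,0,1)$.

Consider the following diagram of sheaves. The horizontal maps on the right are given by the coordinate $x$.
$$\begin{array}{ccccc}
W\sqcup W&\longrightarrow&W\times\Lambda&\longrightarrow&W\\
\downarrow&&\downarrow&&\downarrow\\
U_0\sqcup U_1&\longrightarrow&C&\longrightarrow&\mathbb A^1
\end{array}$$
A union of two subsheaves is their pushout over their intersection. The two outer pieces of $C$ are disjoint, and each meets $W\times\Lambda$ in a copy of $W$. So the left square is a pushout. The outer rectangle is a pushout because $\mathbb A^1$ is glued from $U_0$ and $U_1$ along $W$. Hence the right square is a pushout.

Scaling $(y,z)\mapsto(ty,tz)$ contracts $\Lambda$, so $W\times\Lambda\to W$ is an $\mathbb A^1$-weak equivalence. The $\mathbb A^1$-model structure is left proper, since all objects are cofibrant. Thus $C\to\mathbb A^1$, the pushout of this map along a monomorphism, is an $\mathbb A^1$-weak equivalence.

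It follows that $p\colon\operatorname{Spec}k\to C$ is an $\mathbb A^1$-trivial cofibration. A lift in the square
$$\begin{array}{ccc}
\operatorname{Spec}k&=&\operatorname{Spec}k\\
{\scriptstyle p}\downarrow&&\downarrow{\scriptstyle p}\\
C&\hookrightarrow&T
\end{array}$$
would make the inclusion $C\hookrightarrow T$ constant with value $p$. This is impossible because $q\ne p$. So $p$ is not an $\mathbb A^1$-covering.

Sheaves of sets embed fully faithfully in $\mathcal X$, so the same square shows that $p$ is not an $\mathbb A^1$-fibration. ∎

**Remark.** Morel's criterion is valid for presheaves [GW, Corollary 3.29]. The proof above uses only Zariski gluing, so the criterion already fails for Zariski sheaves.

## 3. Proof of Theorem 2

In this section $\mathcal X$ denotes the target of $\gamma$, which covers both assertions of the theorem. "Weak equivalence" and "fibration" refer to the local model structure. The $\mathbb A^1$-weak equivalences are exactly the maps that $\gamma$ sends to $\mathbb A^1$-equivalences.

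We use three standard facts.

**(M1)** The simplicial model category $\mathcal C_{/B}$ presents $\mathcal X_{/\gamma B}$. For fibrant $B$ this is [Ci, Corollary 7.6.13], and right properness reduces the general case to that one. In particular, every object and every arrow of $\mathcal X_{/\gamma B}$ comes from $\mathcal C_{/B}$ up to equivalence. For a fibration $E\to B$, the simplicial set $\operatorname{Hom}_B(X\times\Delta^\bullet,E)$ computes $\operatorname{Map}_{\gamma B}(\gamma X,\gamma E)$.

**(M2)** The functor $\gamma$ takes homotopy colimits to colimits [HTT, Theorem 4.2.4.1]. In $\mathcal C$, coproducts are homotopy coproducts, and the homotopy colimit of a simplicial object is its diagonal.

**(M3)** On a Grothendieck topos, such as $\mathcal C_{/B}$, every sheaf of sets for the canonical topology is representable [SGA4, IV, Théorème 1.2]. The sheaf condition on a presheaf $\Phi$ says that $\Phi$ takes coproducts to products, and that
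$$\Phi(X)\to\Phi(X')\rightrightarrows\Phi(X'\times_XX')$$
is an equalizer for every epimorphism $X'\to X$.

Call $E\in\mathcal C_{/B}$ a *simplicial covering* if $\operatorname{Hom}_B(-,E)$ sends weak equivalences to bijections. Unwinding the lifting property, $E$ is an $\mathbb A^1$-covering exactly when this functor sends all $\mathbb A^1$-weak equivalences to bijections. Likewise, $F\in\mathcal X_{/\gamma B}$ is an $\mathbb A^1$-fibration exactly when $\operatorname{Map}_{\gamma B}(-,F)$ inverts $\mathbb A^1$-equivalences.

**Full faithfulness.** Let $E$ be a simplicial covering. Then $E\to B$ lifts against trivial cofibrations, so it is a fibration. The simplicial set $\operatorname{Hom}_B(X\times\Delta^\bullet,E)$ is constant, because each $X\times\Delta^m\to X$ is a weak equivalence. By (M1),
$$\gamma\colon\operatorname{Hom}_B(X,E)\xrightarrow{\ \sim\ }\operatorname{Map}_{\gamma B}(\gamma X,\gamma E)\qquad\text{for all }X\in\mathcal C_{/B}.\tag{1}$$

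Thus $\gamma$ is fully faithful on simplicial coverings. Since all objects and arrows come from $\mathcal C_{/B}$, formula (1) also shows that $\gamma E\to\gamma B$ is $0$-truncated, and that it is an $\mathbb A^1$-fibration if and only if $E$ is an $\mathbb A^1$-covering.

**Essential surjectivity.** It remains to show that every $0$-truncated $F\in\mathcal X_{/\gamma B}$ comes from a simplicial covering. Consider the presheaf of sets
$$\Phi(X)=\operatorname{Map}_{\gamma B}(\gamma X,F)$$
on $\mathcal C_{/B}$. By (M2), it takes coproducts to products.

Let $X'\to X$ be an epimorphism, and let $N_\bullet$ be its Čech nerve, formed in the ordinary category $\mathcal C$. On each stalk and in each simplicial degree, $N_\bullet$ is the Čech nerve of a surjection of sets. Such a nerve is weakly equivalent to the target set. A degreewise weak equivalence of bisimplicial sets induces a weak equivalence on diagonals, so $\operatorname{diag}N_\bullet\to X$ is a weak equivalence.

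By (M2), $\Phi(X)=\lim_\Delta\Phi(N_\bullet)$. For a cosimplicial set, this limit is the equalizer in (M3).

Hence $\Phi\cong\operatorname{Hom}_B(-,E)$ for some $E$. Since $\Phi$ inverts weak equivalences, $E$ is a simplicial covering. Let $u\colon\gamma E\to F$ be the universal element of $\Phi(E)$. By (1), $u$ induces an equivalence on $\operatorname{Map}_{\gamma B}(\gamma X,-)$ for every $X$. So $u$ is an equivalence. ∎

## 4. Proof of Theorem 3

Now $\mathcal X$ is again the Nisnevich ∞-topos over an arbitrary $S$. We use these basic properties of ∞-topoi from [HTT].

**(T1)** Colimits are stable under pullback, and $X\mapsto\mathcal X_{/X}$ takes colimits to limits (Theorem 6.1.3.9).

**(T2)** A map is an effective epimorphism if and only if its $0$-truncation is an epimorphism of $0$-truncated objects (Proposition 7.2.1.14). Its target is then the colimit of its Čech nerve, so pullback along it is conservative by (T1).

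**(T3)** Truncation preserves finite products (Lemma 6.5.1.2).

Every projection $\mathbb A^1\times X\to X$ is an $\mathbb A^1$-equivalence, because $X$ is a colimit of smooth schemes. Part (b) of the next lemma is known ([Ho, Proposition 3.15], [Mac, §3]), and we give a direct proof.

**Lemma 4.** *Let $f\colon Z'\to Z$ be a map of local objects, and let $Y\in\mathcal X_{/Z}$.*

*(a) The following are equivalent: $Y$ is local; $\operatorname{Map}_Z(-,Y)$ inverts all $\mathbb A^1$-equivalences over $Z$; it inverts the projections $\mathbb A^1\times X\to X$ for all $X\in\mathcal X_{/Z}$.*

*(b) The functor $f^*$ preserves $\mathbb A^1$-equivalences.*

*(c) If $f$ is an effective epimorphism, then $Y$ is local if and only if $f^*Y$ is local.*

*Proof.* (a) Let $X\to X'$ be an $\mathbb A^1$-equivalence. The map $\operatorname{Map}(X',Y)\to\operatorname{Map}(X,Y)$ lies over the equivalence $\operatorname{Map}(X',Z)\simeq\operatorname{Map}(X,Z)$. So it is an equivalence exactly when the map of fibres $\operatorname{Map}_Z(X',Y)\to\operatorname{Map}_Z(X,Y)$ is one for every $X'\to Z$. Apply this to all $\mathbb A^1$-equivalences, and then to the projections alone.

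(b) The functor $Z'\times_Z-\colon\mathcal X_{/Z}\to\mathcal X$ preserves colimits, so it has a right adjoint $R$. It also preserves the projections $\mathbb A^1\times X\to X$. For local $N$, the functor
$$\operatorname{Map}(Z'\times_Z-,N)\simeq\operatorname{Map}_Z(-,RN)$$
therefore inverts these projections. By (a), it inverts all $\mathbb A^1$-equivalences over $Z$. This holds for every local $N$, which proves (b).

(c) By (a), $Y$ is local exactly when the map $Y\to\underline{\operatorname{Hom}}_Z(\mathbb A^1\times Z,Y)$ to the internal Hom of $\mathcal X_{/Z}$ is invertible. The same criterion holds over $Z'$. Pullback preserves internal Homs, and $f^*$ is conservative. ∎

**Lemma 5.** *Let $\eta\colon B\to LB$ be the unit. Then $L$ and $\eta^*$ are inverse equivalences between $\mathbb A^1$-fibrations over $B$ and local objects over $LB$. An $\mathbb A^1$-fibration $p$ is $n$-truncated if and only if $Lp$ is.*

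*Proof.* The $\mathbb A^1$-fibrations over $B$ are the objects $E$ for which $\operatorname{Map}_B(-,E)$ inverts $\mathbb A^1$-equivalences. Let $Y$ be a local object over $LB$. Since $\operatorname{Map}_B(-,\eta^*Y)\simeq\operatorname{Map}_{LB}(-,Y)$, Lemma 4(a) shows that $\eta^*Y$ is an $\mathbb A^1$-fibration. So we have an adjunction $L\dashv\eta^*$ between the two categories.

By Lemma 4(b), the pullback $\eta^*Y\to Y$ of $\eta$ is an $\mathbb A^1$-equivalence. Hence the counit is invertible. By two-out-of-three, the unit $E\to\eta^*LE$ is an $\mathbb A^1$-equivalence between $\mathbb A^1$-fibrations over $B$. It is therefore invertible, by the Yoneda lemma in the category of these fibrations.

Both categories are closed under limits in their slices. For finite $n$, an object $E$ of a slice is $n$-truncated exactly when the diagonal $E\to E^{S^{n+1}}$ is invertible. This condition involves only limits, so the equivalence preserves and reflects it. For $n=\infty$ there is no condition. ∎

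*Proof of Theorem 3.* Put $Z=LB$. By Lemma 5, $L$ identifies $n\text{-}\mathrm{Cov}_{\mathbb A^1}(B)$ with the $n$-truncated maps $Y\to Z$ for which $Y$ is local.

From now on, products are taken in $\mathcal X_{/P}$. The Čech nerve of $s\colon P\to Z$ is the bar construction $G^\bullet$ of $G$. We use the usual simplicial description of modules (cf. [NSS, §3.1]). A $G$-module is a Cartesian map of simplicial objects $M_\bullet\to G^\bullet$. Equivalently, each vertex of $[m]$ induces an equivalence $M_m\simeq G^m\times M_0$. The underlying object of the module is $M_0$.

By (T2), $s$ is an effective epimorphism, so $Z=\operatorname{colim}G^\bullet$. Then (T1) gives an equivalence
$$s^*\colon\mathcal X_{/Z}\xrightarrow{\ \sim\ }\lim_{[m]\in\Delta}\mathcal X_{/G^m}=\operatorname{Mod}_G(\mathcal X_{/P}).$$

By Lemma 4(c), $Y$ is local if and only if $s^*Y$ is. Pullback along $s$ is conservative and preserves limits, so $Y\to Z$ is $n$-truncated if and only if $s^*Y\to P$ is. As $P$ is $0$-truncated and $n\ge0$, the latter means that the sheaf $s^*Y$ is $n$-truncated. Thus $s^*L$ identifies $n\text{-}\mathrm{Cov}_{\mathbb A^1}(B)$ with the $G$-modules whose underlying sheaf is $n$-truncated and local. This settles the case $n=\infty$.

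For finite $n$, it remains to replace $G$ by $H=\tau_{\le n}G$. This truncation is the same in $\mathcal X$ and in $\mathcal X_{/P}$, because $P$ is $n$-truncated. By (T3), degreewise truncation sends $G$-modules to $H$-modules. It is left adjoint to restriction, which is pullback along $G^\bullet\to H^\bullet$.

On modules with $n$-truncated underlying object, the unit and counit of this adjunction are equivalences in degree $0$, hence in every degree. So restriction is an equivalence between such $H$-modules and such $G$-modules. It does not change the underlying sheaf, so it respects locality. ∎
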